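\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\slim}{\mathop{\mbox{\rm s-lim}}\limits}
\newcommand{\sect}[1]{\bigskip\begin{center}\bf #1\end{center}\medskip}

\begin{document}

\begin{center}
\bf WAVE OPERATORS FOR NONSELFADJOINT SCHR\"ODINGER\\
OPERATOR VIA DIVISION BY THE JOST FUNCTION
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} A short proof is given of Stepin's theorem on existence and completeness of wave operators for a dissipative Schr\"odinger operator on the half-line which has no spectral singularities and whose potential has a finite first moment. The wave operator is written as a product of three explicit factors, and its completeness is reduced to division by the Jost function in the scalar Hardy class. Neither a functional model nor any estimate of the resolvent near the continuous spectrum is needed.

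\sect{\S\,1. Introduction}

Let $L=-d^2/dx^2+V(x)$ be the Dirichlet Schr\"odinger operator on the half-line with a decaying complex potential, and let $L_0$ be the free operator. Once the eigenvalues of $L$ are split off, one expects the remaining part $L_c$ to be similar to $L_0$, with wave operators providing the similarity. Since there is no spectral theorem for $L$, the main difficulty is completeness: one has to show that every vector of the continuous spectrum subspace is a scattering state.

The eigenfunction expansions of Naimark [1] and Levin [2] yield the similarity when $V$ has a finite second moment and spectral singularities are absent (see [3]). Kato [4] treated potentials whose first moment is less than one. Stankevich [5] constructed the direct wave operator for dissipative $L$, assuming a finite moment of order $1+\varepsilon$. Under the first moment condition alone the dissipative problem was solved by Stepin [6, theorem 2]. His proof passes through the selfadjoint operator ${\rm Re}\,L$ and relies on factorization of the characteristic function and on the functional model of $L$. Later he found a second proof, based on Kato smoothness and valid without dissipativity, first for operators having no eigenvalues [7] and then in general [8]. Abstract completeness theorems which likewise rest on resolvent estimates are given in [9] and [10].

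The purpose of this paper is to give a simpler proof. Its idea is to integrate functions against the Jost solution. This transform identifies ${\rm L}_2(0,\infty)$ with the Hardy class of the upper half-plane, and Green's formula shows that the continuous spectrum subspace goes over into the set of multiples of the Jost function. Multiplication by the Jost function is then the required similarity.

The theorem is formulated in \S\,2, where we also compare the proof with the earlier ones and indicate what is borrowed. A transformation operator is constructed in \S\,3, its range is found in \S\,4, and the wave operators are computed in \S\,5. The other result of [6], a bound for the number of eigenvalues, is recovered in \S\,6, which plays no part in the proof of the theorem.

\sect{\S\,2. Statement of the main result}

Let $\cH={\rm L}_2(0,\infty)$, and let $L_0=-d^2/dx^2$ be defined on the functions $u$ of the Sobolev space ${\rm W}_2^2(0,\infty)$ with $u(0)=0$. In \S\S\,2--5 the potential $V$ is bounded and complex-valued, with
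\begin{equation}
\mu\,:=\,\int_0^\infty x\,|V(x)|\,dx\,<\,\infty\,.
\label{moment}
\end{equation}
Put $L=L_0+V$, $U(t)=\exp(itL)$ and $U_0(t)=\exp(itL_0)$; both groups are defined for all real $t$. The operator $L$ is {\it dissipative} if ${\rm Im}\,V\geqslant0$, and in this case $\|U(t)\|\leqslant1$ for $t\geqslant0$.

For ${\rm Im}\,k\geqslant 0$ the {\it Jost solution} $e(x,k)$ is the solution of $-y''+Vy=k^2y$ such that $e^{-ikx}e(x,k)\to1$ as $x\to\infty$, and $e(k)=e(0,k)$ is the {\it Jost function}. The squares of its real zeros, $k=0$ included, are called {\it spectral singularities}. It is classical [1] that the spectrum of $L$ is the union of $[0,\infty)$ and the set of eigenvalues
$$
\sigma_d(L)\,=\,\{k^2:\ k\in\mathbb C_+,\ e(k)=0\}\,.
$$
If there are no spectral singularities, this set is finite (see \S\,3). In that case let
$$
P\,=\,-\frac1{2\pi i}\oint_\Gamma(L-\lambda I)^{-1}d\lambda\,,\qquad \cH_c=\ker P\,,\qquad L_c=L|\cH_c\,,
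$$
where $\Gamma$ consists of small circles around the eigenvalues. By the Riesz decomposition theorem (see [11]) the spectrum of $L_c$ is $[0,\infty)$.

\bigskip

{\bf Theorem.} {\it Let $V$ be bounded and satisfy {\rm(\ref{moment})}, and let $L$ have no spectral singularities. Then the limits
$$
\Omega=\slim_{t\to\infty}U(t)(I-P)U_0(-t)\ \ \mbox{on }\cH\,,\qquad
\widetilde\Omega=\slim_{t\to\infty}U_0(t)U(-t)\ \ \mbox{on }\cH_c
$$
exist. The operators $\Omega:\cH\to\cH_c$ and $\widetilde\Omega:\cH_c\to\cH$ are bounded and mutually inverse, and $L_c=\Omega L_0\widetilde\Omega$. If $L$ is dissipative, then also
$$
\Omega=\slim_{t\to\infty}U(t)U_0(-t)\,.
$$}

This contains theorem 2 of [6], where $L$ is assumed to be dissipative and completely nonselfadjoint. In the above generality the result is theorem 3 of [8], so that only the proof is claimed as new. We shall find that
$$
\Omega\,=\,(I+K)^{-1}\,C\,E^{-1},
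$$
where $K$ is a Hilbert--Schmidt operator of Volterra type, $C$ is a convolution, and $E=e(-\sqrt{L_0}\,)$.

The proof in [8] starts from a bound, uniform up to the continuous spectrum, for the resolvent of $L$ bordered by square roots of the potential. From it and from Kato smoothness for $L_0$ one deduces smoothness on the continuous spectrum subspaces of both $L$ and $L^*$. Two stationary wave operators are then defined through boundary values of vector functions, their two products are computed, and finally they are identified with the time limits. None of these steps occurs below. Besides the facts recalled above and elementary Fourier analysis and operator theory, we use only the scalar Paley--Wiener theorem (see [12]): {\it the transform
$$
Fg(k)\,=\,\int_0^\infty g(x)\,e^{ikx}\,dx
$$
is a bijection of $\cH$ onto the class ${\rm H}_2$ of functions $h$ analytic in $\mathbb C_+$ for which $\sup_{\tau>0}\int_{\mathbb R}|h(s+i\tau)|^2ds<\infty$.}

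Several ingredients are old, although we prove them here. Formula (\ref{levin}) is Levin's representation [2], with kernel bounds of the kind found in [13]. The definition of $T$ in \S\,3 is modelled on the connection between the transformation operators attached to zero and to infinity in the selfadjoint inverse problem (see [14]). A transformation operator of this kind and the multiplier $E$ appear in [6] for ${\rm Re}\,L$; here they are used for $L$ itself. Lemma 3 is the usual wave packet argument of selfadjoint scattering theory (cf. [15, chapter 4] and [16]).

\sect{\S\,3. Transformation operator for the pair $L_0$ and $L$}

Spectral singularities are allowed in this section. The Jost solution is given by the standard iteration series
\begin{equation}
e^{-ikx}e(x,k)\,=\,1+\sum_{n=1}^\infty\ \int\limits_{x<s_1<\dots<s_n}\ \prod_{j=1}^n\theta(s_j-s_{j-1},k)\,V(s_j)\ ds_1\dots ds_n\,,
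\label{series}
\end{equation}
where $s_0=x$ and $\theta(\xi,k)=\int_0^\xi e^{2iky}dy$. For ${\rm Im}\,k\geqslant0$ we have $|\theta(\xi,k)|\leqslant\xi$, so the $n$-th term is at most $\mu^n/n!$ in modulus. Hence for $k\in\mathbb C_+$ the function $e(\cdot,k)$ belongs to $\cH$, and by the differential equation to ${\rm W}_2^2(0,\infty)$. Define
$$
Jf(k)\,=\,\int_0^\infty f(x)\,e(x,k)\,dx\,,\qquad f\in\cH,\quad k\in\mathbb C_+\,.
$$

\medskip

{\bf Lemma 1.} {\it There are a function $b\in{\rm L}_1(0,\infty)$ and a compact operator $K$ in $\cH$ such that $I+K$ is boundedly invertible and
$$
e(k)=1+Fb(k)\quad({\rm Im}\,k\geqslant0)\,,\qquad J=F(I+K)\,.
$$
In particular, $J$ is a bijection of $\cH$ onto ${\rm H}_2$.}

\medskip

{\bf Proof.} Let $\chi_\xi$ equal $1/2$ on $[0,2\xi]$ and zero elsewhere. Then $\theta(\xi,\cdot)=F\chi_\xi$ and $\|\chi_\xi\|_1=\xi$. The product of the factors $\theta$ in (\ref{series}) is therefore the transform of the convolution $\chi_{s_1-s_0}*\dots*\chi_{s_n-s_{n-1}}$. The ${\rm L}_1$-norm of this convolution is at most $s_1\cdots s_n$, and its supremum is at most $\frac12s_2\cdots s_n$. Integrating against $V(s_1)\cdots V(s_n)$ and summing over $n$, we obtain
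\begin{equation}
e(x,k)\,=\,e^{ikx}+\int_0^\infty B(x,y)\,e^{ik(x+y)}\,dy\,,
\label{levin}
\end{equation}
where, with $\rho(x)=\int_x^\infty|V(s)|\,ds$,
$$
\int_0^\infty|B(x,y)|\,dy\leqslant\sum_{n\geqslant1}\frac{\mu^n}{n!}=e^\mu-1\,,\qquad
|B(x,y)|\leqslant\frac{\rho(x)}2\sum_{n\geqslant1}\frac{\mu^{n-1}}{(n-1)!}=\frac{e^\mu}2\,\rho(x)\,.
$$
Take $b=B(0,\cdot)$. The product of the two bounds gives
$$
\int_0^\infty|B(x,y)|^2dy\,\leqslant\,w(x):=e^{2\mu}\rho(x)\,,\qquad \int_0^\infty w(x)\,dx=\mu e^{2\mu}.
$$
Thus $Kf(y)=\int_0^yB(x,y-x)f(x)\,dx$ is a Hilbert--Schmidt operator, and $J=F(I+K)$ by (\ref{levin}) and Fubini's theorem. By the Cauchy--Schwarz inequality $|K^*g(x)|^2\leqslant w(x)\int_x^\infty|g(y)|^2dy$, and iteration yields
$$
\|K^n\|^2=\|K^{*n}\|^2\,\leqslant\int\limits_{0<s_1<\dots<s_n}w(s_1)\cdots w(s_n)\,ds_1\dots ds_n\,=\,\frac{(\mu e^{2\mu})^n}{n!}\,.
$$
So the Neumann series for $(I+K)^{-1}$ converges. \hfill$\Box$

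\bigskip

It follows that $e(k)$ is analytic in $\mathbb C_+$, is continuous in $\overline{\mathbb C}_+$, and tends to $1$ as $|k|\to\infty$ there (Riemann--Lebesgue lemma). If it has no real zeros, it has finitely many zeros, and $1/e$ is bounded on $\overline{\mathbb C}_+\setminus Q$ for some compact set $Q\subset\mathbb C_+$.

Now introduce the bounded operators
$$
Cg(x)\,=\,g(x)+\int_0^xb(x-y)\,g(y)\,dy\,,\qquad T\,=\,(I+K)^{-1}C\,.
$$
Since $JT=FC$, the convolution theorem gives
\begin{equation}
JTg(k)\,=\,e(k)\,Fg(k)\,.
\label{key}
\end{equation}
In particular $T$ is injective. Note also that $T-C=-KT$ is compact.

The operator $L$ enters the argument through a single identity. For $u\in D(L)$, $k\in\mathbb C_+$ and $\lambda\in\mathbb C$, two integrations by parts show that
\begin{equation}
J\big((L-\lambda I)u\big)(k)\,=\,(k^2-\lambda)\,Ju(k)+u'(0)\,e(k)\,.
\label{green}
\end{equation}
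There are no terms at infinity, because $u$ and $e(\cdot,k)$ lie in ${\rm W}_2^2(0,\infty)$. For $V=0$ the identity holds with $L_0,\,F,\,1$ in place of $L,\,J,\,e$.

\bigskip

{\bf Lemma 2.} {\it For $\lambda\notin\sigma(L)$ and $t\in\mathbb R$,
$$
(L-\lambda I)^{-1}T=T(L_0-\lambda I)^{-1},\qquad U(t)\,T=T\,U_0(t)\,.
$$}

{\bf Proof.} Write $\lambda=\varkappa^2$, where $\varkappa\in\mathbb C_+$ and $e(\varkappa)\ne0$. For $g\in\cH$ put $u=(L-\lambda I)^{-1}Tg$ and $v=(L_0-\lambda I)^{-1}g$. Applying (\ref{green}) to both sides of (\ref{key}), we get
$$
(k^2-\lambda)\,Ju(k)+u'(0)\,e(k)\,=\,e(k)\big[(k^2-\lambda)\,Fv(k)+v'(0)\big]\,.
$$
At $k=\varkappa$ this says that $u'(0)=v'(0)$. Hence $Ju=e\,Fv=JTv$, that is, $u=Tv$. This proves the first equality. Consequently $TD(L_0)\subset D(L)$ and $LT=TL_0$ on $D(L_0)$. For $v\in D(L_0)$ the function $U(t)TU_0(-t)v$ thus has zero derivative, and the second equality follows. \hfill$\Box$

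\sect{\S\,4. Continuous spectrum subspace of operator $L$}

The completeness of the wave operators is contained in the following assertion.

\bigskip

{\bf Statement 1.} {\it If $L$ has no spectral singularities, then $T$ is an isomorphism of $\cH$ onto $\cH_c$, and $L_c=TL_0T^{-1}$.}

\medskip

{\bf Proof.} Integrate the first equality of lemma 2 over $\Gamma$. The resolvent of $L_0$ is analytic inside $\Gamma$, so $PT=0$ and $T\cH\subset\cH_c$.

Conversely, let $f\in\cH_c$. The vector function $u_k=(L_c-k^2I)^{-1}f$ is analytic in the whole of $\mathbb C_+$. Identity (\ref{green}) with $\lambda=k^2$, used first for $L$ and then for $L_0$, gives
$$
Jf(k)\,=\,e(k)\,h(k)\,,\qquad h(k):=u_k'(0)=\int_0^\infty\big(f-Vu_k\big)(x)\,e^{ikx}\,dx\,.
$$
The last expression shows that $h$ is analytic in $\mathbb C_+$, and hence bounded on the compact set $Q$. Outside $Q$ we have $|h|\leqslant{\rm const}\,|Jf|$, where $Jf\in{\rm H}_2$. Therefore $h\in{\rm H}_2$, so that $h=Fg$ for some $g\in\cH$. By (\ref{key}) $Jf=JTg$, whence $f=Tg$.

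Thus $T$ is a bounded bijection onto the closed subspace $\cH_c$, and its inverse is bounded. By lemma 2 it conjugates the resolvents of $L_0$ and $L_c$, and so the operators themselves, together with their domains. \hfill$\Box$

\sect{\S\,5. Direct and inverse wave operators}

It remains to see how $T$ acts on a free wave at large times. Let $\Phi$ be the unitary sine transform, which turns $L_0$ into multiplication by $k^2$. Define a bounded operator $E$, commuting with $L_0$, by
$$
\Phi Eg(k)\,=\,e(-k)\,\Phi g(k)\,,\qquad k>0\,.
$$

\medskip

{\bf Lemma 3.} {\it For every $g\in\cH$,
$$
r(t)\,:=\,TU_0(-t)g-U_0(-t)Eg\ \to\ 0\,,\qquad t\to+\infty\,.
$$}

{\bf Proof.} The operator $T-C$ is compact, and $U_0(-t)g\to0$ weakly by the Riemann--Lebesgue lemma. So we may replace $T$ by $C$. Extend functions from $\cH$ by zero to the negative half-line, and define isometries $W_t:\cH\to{\rm L}_2(\mathbb R)$ by
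$$
W_tg(x)\,=\,\frac1{i\sqrt{2\pi}}\int_0^\infty e^{ikx-itk^2}\,\Phi g(k)\,dk\,.
$$
For $x>0$ one has $U_0(-t)g(x)=W_tg(x)-W_tg(-x)$. We claim that
\begin{equation}
\|U_0(-t)g-W_tg\|^2_{{\rm L}_2(\mathbb R)}\,=\,2\int_{-\infty}^0|W_tg(x)|^2dx\ \to\ 0\,,\qquad t\to+\infty\,.
\label{right}
\end{equation}
By density it is enough to take $\Phi g\in{\rm C}_0^\infty(0,\infty)$. For $x\leqslant0<t$ and $k\in{\rm supp}\,\Phi g$, the derivative of the phase satisfies $|x-2tk|\geqslant c\,(|x|+t)$ with some $c>0$. One integration by parts gives $|W_tg(x)|\leqslant{\rm const}\,(|x|+t)^{-1}$, which proves (\ref{right}).

The formula $Cg=g+b*g$ extends $C$ to a bounded operator in ${\rm L}_2(\mathbb R)$. It multiplies $e^{ikx}$ by $1+Fb(-k)=e(-k)$, so $CW_t=W_tE$. Hence
$$
CU_0(-t)g-U_0(-t)Eg\,=\,C\big(U_0(-t)-W_t\big)g-\big(U_0(-t)-W_t\big)Eg\,,
$$
and both terms tend to zero by (\ref{right}). \hfill$\Box$

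\bigskip

{\bf Proof of the theorem.} Since $1/e$ is bounded on $\mathbb R$, the operator $E$ is boundedly invertible. Lemma 2 and the equality $(I-P)T=T$ give, for $g\in\cH$,
\begin{align}
U_0(t)U(-t)\,Tg\,&=\,Eg+U_0(t)\,r(t)\,,\label{a}\\
U(t)(I-P)U_0(-t)\,Eg\,&=\,Tg-U(t)(I-P)\,r(t)\,,\label{b}\\
U(t)U_0(-t)\,Eg\,&=\,Tg-U(t)\,r(t)\,.\label{c}
\end{align}
Here $r(t)\to0$ by lemma 3. As $g$ varies, $Eg$ runs through $\cH$, and by statement 1 $Tg$ runs through $\cH_c$. The operators $U_0(t)$ and $U(t)(I-P)=TU_0(t)T^{-1}(I-P)$ are uniformly bounded. So (\ref{a}) and (\ref{b}) show that both limits exist and that
$$
\Omega\,=\,TE^{-1},\qquad\widetilde\Omega\,=\,ET^{-1}.
$$
These are mutually inverse isomorphisms between $\cH$ and $\cH_c$, and $\Omega L_0\widetilde\Omega=TL_0T^{-1}=L_c$. If $L$ is dissipative, then $\|U(t)r(t)\|\leqslant\|r(t)\|$ for $t\geqslant0$, and (\ref{c}) shows that $U(t)U_0(-t)$ tends strongly to the same operator $TE^{-1}$. \hfill$\Box$

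\bigskip

The same formulas confirm the remark in [6] that the direct wave operator exists even in the presence of spectral singularities.

\bigskip

{\bf Corollary 1.} {\it If $L$ is dissipative and {\rm(\ref{moment})} holds, then $U(t)U_0(-t)$ has a strong limit $\Omega$ as $t\to+\infty$, and $\Omega E=T$.}

\medskip

{\bf Proof.} Lemmas 1--3 and identity (\ref{c}) hold whether or not $e$ has real zeros. Thus the contractions $U(t)U_0(-t)$ converge on $E\cH$. This set is dense, because the boundary values of a bounded analytic function $e\not\equiv0$ are nonzero almost everywhere (see [12]). \hfill$\Box$

\bigskip

They also give bounds in which the eigenvalues and the norm of $P$ do not appear.

\bigskip

{\bf Corollary 2.} {\it Under the hypotheses of the theorem put $\delta=\inf_{k\in\mathbb R}|e(k)|$ and $M=\sum_{n\geqslant0}(\mu e^{2\mu})^{n/2}/\sqrt{n!}$. Then
$$
\|\Omega\|,\ \|\widetilde\Omega\|\,\leqslant\,Me^\mu/\delta\,,\qquad\sup_{t\in\mathbb R}\big\|U(t)|\cH_c\big\|\,\leqslant\,M^2e^\mu/\delta\,.
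$$}

{\bf Proof.} The proof of lemma 1 gives $\|(I+K)^{\pm1}\|\leqslant M$ and $|e(k)|\leqslant e^\mu$. By Plancherel's theorem $\|Cg\|$ and $\|Eg\|$ lie between $\delta\|g\|$ and $e^\mu\|g\|$. Hence $\|T\|\leqslant Me^\mu$ and $\|T^{-1}\|\leqslant M/\delta$. It remains to use the formulas for $\Omega$ and $\widetilde\Omega$ and the equality $U(t)|\cH_c=TU_0(t)T^{-1}$. \hfill$\Box$

\sect{\S\,6. Discrete spectrum of operator $L$}

For completeness we derive theorem 1 of [6] from the series (\ref{series}). Stepin's argument for it is already short, and we merely condense it. Let $N(V)$ be the total multiplicity of eigenvalues and spectral singularities, that is, the number of zeros of $e$ in $\overline{\mathbb C}_+$.

\bigskip

{\bf Statement 2.} {\it Let $V\in{\rm L}_1(0,\infty)$, $0\leqslant\alpha<1$, and
$$
\ell\,=\,\bigg(\frac1{\ln2}\int_0^\infty(2x)^\alpha|V(x)|\,dx\bigg)^{1/(1-\alpha)}.
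$$
Then every eigenvalue and every spectral singularity satisfies $|\lambda|\leqslant\ell^2$. If in addition $e^{ax}V\in{\rm L}_1(0,\infty)$ with $a>0$, then for $A>\max\{\ell,\,\ell^2/a-a/4\}$ and $0\leqslant\beta\leqslant1$
$$
N(V)\ln\frac{A+a/2}{\sqrt{A^2+\ell^2}}\,\leqslant\,a^{\beta-1}\!\int_0^\infty\! x^\beta(1+e^{ax})|V(x)|\,dx-\ln\Big(2-2^{(\ell/A)^{1-\alpha}}\Big).
$$}

{\bf Proof.} Let $\gamma\geqslant0$, ${\rm Im}\,k\geqslant-\gamma/2$ and $k\ne0$. The inequality $|e^z-1|\leqslant|z|^\beta(1+e^{{\rm Re}\,z})$ gives $|\theta(\xi,k)|\leqslant|2k|^{\beta-1}\xi^\beta(1+e^{\gamma\xi})$. So by (\ref{series})
\begin{equation}
1+|e(k)-1|\,\leqslant\,\exp\bigg(|2k|^{\beta-1}\int_0^\infty x^\beta(1+e^{\gamma x})|V(x)|\,dx\bigg).
\label{est}
\end{equation}
With $\gamma=0$ and $\beta=\alpha$ we get $|e(k)|\geqslant2-2^{(\ell/|k|)^{1-\alpha}}$ in $\overline{\mathbb C}_+\setminus\{0\}$. All zeros in $\overline{\mathbb C}_+$ therefore satisfy $|k|\leqslant\ell$, and hence $|k-iA|\leqslant\sqrt{A^2+\ell^2}$.

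Under the exponential condition the bound with $\beta=1$ and $\gamma<a$ shows that (\ref{series}) continues $e$ analytically to ${\rm Im}\,k>-a/2$. By the choice of $A$, all $\gamma<a$ close to $a$ satisfy $A+\gamma/2>\sqrt{A^2+\ell^2}$. Jensen's formula for the circle $S=\{|k-iA|=A+\gamma/2\}$ then gives
$$
N(V)\ln\frac{A+\gamma/2}{\sqrt{A^2+\ell^2}}\,\leqslant\,\max_{k\in S}\ln|e(k)|-\ln|e(iA)|\,.
$$
On $S$ we have ${\rm Im}\,k\geqslant-\gamma/2$ and $|2k|\geqslant\gamma$. Estimate the first term on the right by (\ref{est}) and the second by the lower bound just obtained, and let $\gamma\to a$. \hfill$\Box$

\sect{References}

\begin{enumerate}
\item Naimark M. A. \, Investigation of the spectrum and the expansion in eigenfunctions of a nonselfadjoint differential operator of the second order on a semi-axis // Proc. Mos. Math. Soc., 1954, V.3, P.181--270.
\item Levin B. Ja. \, Transformations of Fourier and Laplace types by means of solutions of differential equations of second order // Dokl. Akad. Nauk SSSR, 1956, V.106, No.2, P.187--190.
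\item Liantse V. E. \, Nonselfadjoint second order differential operator on semi-axis // Appendix to: Naimark M. A. Linear differential operators, Nauka, 1969, P.443--498.
\item Kato T. \, Wave operators and similarity for some non-selfadjoint operators // Math. Ann., 1966, V.162, P.258--279.
\item Stankevich I. V. \, On linear similarity of certain nonselfadjoint operators to selfadjoint operators and on the asymptotic behavior for $t\to\infty$ of the solution of a non-stationary Schr\"odinger equation // Mat. Sbornik, 1966, V.69, No.2, P.161--207.
\item Stepin S. A. \, Scattering and bound states for nonselfadjoint Schr\"odinger operator // arXiv:1306.6457, 2013.
\item Stepin S. A. \, Complex potentials: bound states, quantum dynamics and wave operators // arXiv:1402.7186, 2014.
\item Stepin S. A. \, Complete wave operators in non-selfadjoint Kato model of smooth perturbation theory // arXiv:1711.02380, 2017.
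\item Faupin J., Fr\"ohlich J. \, Asymptotic completeness in dissipative scattering theory // arXiv:1703.09018, 2017.
\item Frantz N. \, Scattering theory for some non-self-adjoint operators // arXiv:2302.07519, 2023.
\item Kato T. \, Perturbation theory for linear operators, Springer-Verlag, 1966.
\item Hoffman K. \, Banach spaces of analytic functions, Prentice-Hall, 1962.
\item Deift P., Trubowitz E. \, Inverse scattering on the line // Comm. Pure Appl. Math., 1979, V.32, P.121--251.
\item Faddeev L. D. \, The inverse problem in the quantum theory of scattering // J. Math. Phys., 1963, V.4, No.1, P.72--104.
\item Yafaev D. R. \, Mathematical scattering theory. Analytic theory, AMS, 2010.
\item Inoue H. \, Explicit formula for Schr\"odinger wave operators on the half-line for potentials up to optimal decay // arXiv:1903.04242, 2019.
\end{enumerate}

\end{document}
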